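# Multivariate Fine-Grained Complexity of Longest Common Subsequence on k Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Künnemann determined the conditional complexity of the longest common subsequence (LCS) of two strings in terms of eight parameters. These are the lengths $n\ge m$, the solution size $L$, the deletion numbers $\delta=m-L$ and $\Delta=n-L$, the alphabet size, and the numbers $M$ of matches and $d$ of dominant points. We extend their main theorem to every fixed number $k$ of strings. With $\mu=\min\{m,\Delta\}$, let
$$T=\min\Big\{d,\ \ \delta\mu\Delta^{k-2},\ \ \delta\,\mu^{\frac1{k-1}}M^{\frac{k-2}{k-1}}\Big\}.$$
We classify the realizable polynomial relations among the parameters and prove a conditional lower bound of $T^{1-o(1)}$ for each of them. The hypothesis follows from the $k$-Orthogonal Vectors hypothesis, and also from the branching-program variant of SETH.

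With new algorithms, we obtain the optimal running time $(n+T)^{1\pm o(1)}$ in every setting for three strings. The same holds for every $k$ if the alphabet is subpolynomial or $d$ is unrestricted. Some such condition is needed for $k\ge6$, unless triangles can be detected in almost linear time.

## 1 Introduction

Dynamic programming finds an LCS of $k$ strings of length $n$ in time $O(n^k)$, and this exponent is conditionally optimal [1, 3]. Faster algorithms therefore exploit properties of the input, such as few deletions or few matches. For two strings, Bringmann and Künnemann [6] showed how far this approach can go. Once each of the eight standard parameters is fixed to a power of $n$, the optimal time is $(n+\min\{d,\delta m,\delta\Delta\})^{1\pm o(1)}$.

The same parameters have long been used for more than two strings [10, 12, 13]. We ask which running times they permit there.

### 1.1 Our Approach and Informal Results

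We follow the program of [6]: find all relations among the parameters, construct paddings, and embed a hard core. For $k=2$ the quantity $T$ is their bound. Three things change for $k\ge3$.

**Matches enter the running time.** The third term of $T$ comes from a new algorithm and can be the unique minimum. For example, take $k=3$, $L\approx n$, $M=d=n^2$, $\Delta=n^{3/4}$ and $\delta=n^{1/4}$. The three terms are $n^2$, $n^{7/4}$ and $n^{13/8}$.

**A short string must steer long ones.** The reduction has to choose among polynomially many relative shifts of the long strings while deleting very little from the short one. We construct *selectors* that offer $C$ positions in each long string at the price of $C^{\gamma}$ deletions, for any $\gamma>0$.

**Dominant points are harder to enumerate.** For three strings we give an $\tilde O(n+d)$ algorithm over any alphabet. For six strings, such an algorithm would detect triangles in almost linear time.

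Two limitations remain. We specify parameters up to arbitrarily small powers of $n$, so we do not extend the results of [6] for alphabets of a fixed size. Also, for $k\ge4$ some settings with polynomial alphabets retain a gap, of at most the alphabet size (see Corollary 3.5).

### 1.2 Related Work

For fixed $k$, Hsu and Du [12] gave an algorithm whose cost after preprocessing is linear in $M$. Irving and Fraser [13] obtained time $O(n\Delta^{k-1})$ for strings of equal length. Hakata and Imai [10] obtained time $\tilde O((n+d)\Sigma)$ for alphabet size $\Sigma$. For two strings, time $\tilde O(n+d)$ is due to Apostolico [5].

The worst-case lower bound for $k$ strings is due to Abboud, Backurs and Vassilevska Williams [1], and was based on branching programs in [3]. We know of no earlier multivariate classification for $k\ge3$.

From [6] we take disjoint and crossing alphabets, the dominant pair reduction, and the idea of matching almost every gadget completely. Enclosing gadgets between a selecting sequence and its mirror image resembles the separator sequences of Duraj, Künnemann and Polak [8]. Our algorithms build on threshold tables [11] and furthest-reaching diagonals [14, 16, 18]. The use of self-alignments in Section 9.2 is in the spirit of Cassis, Kociumaka and Wellnitz [7].

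## 2 Preliminaries

Fix $k\ge3$ and put $\kappa=k-1$ and $\theta=1/\kappa$. Constants may depend on $k$. The strings are $x_1,\dots,x_k$, and we also write $y=x_k$. The number of occurrences of $\sigma$ in $x$ is $\#_\sigma(x)$. Vectors are compared coordinatewise, and $p<q$ means strict inequality in every coordinate.

### 2.1 Parameter Definitions

As in [6], symbols missing from some string are removed first. Let $n$ and $m$ be the largest and smallest length, $L$ the LCS length, and $\Sigma$ the number of symbols. Put $\delta=\max\{1,m-L\}$ and $\Delta=\max\{1,n-L\}$.

A point $p=(p_1,\dots,p_k)$ is a *match* if $x_1[p_1]=\dots=x_k[p_k]$. Its *level* $L[p]$ is the LCS length of the prefixes $x_i[1..p_i]$. A point of positive level is *dominant* if decreasing any coordinate lowers its level. Dominant points are matches, and those of one level form an antichain. There are $M$ matches and $d$ dominant points. An *optimal chain* is a sequence of matches $q^1<\dots<q^L$.

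### 2.2 Hardness Hypotheses

In *$k$-Formula-Tuple* we are given a De Morgan formula $\varphi$ whose variables are split into $k$ sets, and a list of $N$ assignments for each set. We must decide whether $\varphi$ is satisfied by some choice of one assignment per list. This is the $k$-list version of Formula-Pair [2].

**Hypothesis 2.1.** For all $\varepsilon,\gamma>0$, $k$-Formula-Tuple on formulas with at most $N^\gamma$ leaves has no $O(N^{k-\varepsilon})$ algorithm.

The problem contains $k$-Orthogonal Vectors in dimension $N^{o(1)}$. The hypothesis also follows from BP-SETH as used in [3, 6]: convert the branching program into a formula and list all assignments to each of $k$ equal sets of variables. We do not assume SETH for fixed clause width, which recent preprints refute [9, 15, 17].

## 3 Formal Statement of Results

**Definition 3.1.** A *parameter setting* $\alpha$ assigns an exponent $\alpha_p\ge0$ to each $p\in\{m,L,\delta,\Delta,\Sigma,M,d\}$. For $\eta>0$, the problem $\mathrm{LCS}_k^\eta(\alpha)$ asks for $L$ on instances with $n^{\alpha_p-\eta}\le p\le n^{\alpha_p+\eta}$ for all $p$. The setting is *non-trivial* if there are arbitrarily long such instances for every $\eta>0$.

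When discussing a setting, we write $p$ for the target value $n^{\alpha_p}$. Define
$$P=\min\{m,L\Sigma\},\qquad c_0=\max\Big\{\Big(\frac MP\Big)^{\frac1{k-1}},\Big(\frac M{Ln}\Big)^{\frac1{k-2}}\Big\},\qquad d_{\max}=\min\Big\{M,\frac{\min\{L,\Delta\}\,M}{c_0}\Big\}.$$

**Theorem 3.2 (Classification).** A setting is non-trivial if and only if its target values satisfy:

- **(R1)** $m=\max\{L,\delta\}$, $\ n=\max\{L,\Delta\}$, $\ \delta\le\Delta$, $\ \Sigma\le m$;
- **(R2)** $\max\{n,L^k/\Sigma^{k-1}\}\le M\le Ln^{k-1}$;
- **(R3)** $\max\{L,\Sigma\}\le d\le d_{\max}$.

Recall that $T=\min\{d,\ \delta\mu\Delta^{k-2},\ \delta\mu^\theta M^{1-\theta}\}$, where $\mu=\min\{m,\Delta\}$.

**Theorem 3.3 (Hardness).** Let $\alpha$ be non-trivial with $T=n^\tau$ and $\tau>1$. Under Hypothesis 2.1, for all $\eta,\varepsilon>0$, the problem $\mathrm{LCS}_k^\eta(\alpha)$ has no $O(n^{\tau-\varepsilon})$ algorithm.

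**Theorem 3.4 (Algorithms).** The LCS length can be computed deterministically

1. in time $\tilde O(n+\min\{d_{\max},\ \delta\mu\Delta^{k-2},\ \delta\mu^\theta M^{1-\theta}\})$ for every $k\ge3$, and
2. in time $\tilde O(n+d)$ for $k=3$.

Combining this with the $\tilde O((n+d)\Sigma)$ algorithm of [10], and charging $n$ for reading the input, gives the following.

**Corollary 3.5.** Under Hypothesis 2.1, as $\eta\to0$, the optimal exponent of a non-trivial setting tends to that of $n+T$ in each of these cases:

- $k=3$;
- $\alpha_\Sigma=0$;
- $T<d$;
- $d=d_{\max}$, which is the worst case when $d$ is unrestricted.

In every other setting the gap is at most a factor $\Sigma$.

**Theorem 3.6 (A Limit).** For $k\ge6$ there is a non-trivial setting with $T=n$ and the following property. An $O(n^\beta)$ algorithm for it, for any $\eta>0$ and $\beta\ge1$, yields a randomized $\tilde O(N^\beta)$ algorithm for triangle detection in graphs with $N$ edges.

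For comparison, the classical bound for triangle detection [4] is about $N^{4/3}$ even if the matrix multiplication exponent is 2.

## 4 Hardness Proof Overview

The constructions use an arbitrarily small constant $\gamma>0$. We write $A\lesssim B$ for $A=O(n^{O(\gamma)}B)$, where the constant in the exponent depends only on $k$. We suppress rounding.

A *shape* is a tuple $(s,b,c,e)$ with $s\ge1$ and $1\le e\le b\le c$. Its *volume* is
$$V=s\,b\,e\,c^{k-2}.$$
For each shape we build a hard core on about $s$ symbols. Each symbol occurs at most about $b$ times in $y$ and $c$ times in every other string. Using about $e$ deletions from $y$, the core tests $V$ tuples of assignments. It also has about $V$ dominant points with few deletions, so it supplies the padding for $d$ as well.

Section 5 proves the parameter relations and chooses the shapes. Section 6 builds the core. Sections 7 and 8 prove Theorems 3.2 and 3.3, and Sections 9 and 10 prove Theorems 3.4 and 3.6.

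## 5 Parameter Relations

Let $b_\sigma$ and $c_\sigma$ be the smallest and largest of the counts $\#_\sigma(x_i)$, and let $M_\sigma$ be the product of all $k$ counts. Put $K=\sum_\sigma M_\sigma/c_\sigma$.

**Lemma 5.1.** Every instance satisfies $K=O(M/c_0)$ and, up to constant factors, (R1)–(R3).

*Proof.* Relation (R1) and the bounds $n\le M$ and $L\le d\le M$ are immediate. If $z$ is an LCS, convexity gives $M\ge\sum_\sigma\#_\sigma(z)^k\ge L^k/\Sigma^{k-1}$. The first occurrences of a symbol form a dominant point, so $d\ge\Sigma$.

Since $b_\sigma\le L$, we have $\sum b_\sigma\le P$ and $\sum b_\sigma c_\sigma\le kLn$. Also $M_\sigma\le b_\sigma c_\sigma^{k-1}$. This gives $M\le kLn^{k-1}$ and
$$\frac{M_\sigma}{c_\sigma}\le b_\sigma^{\theta}M_\sigma^{1-\theta},\qquad \frac{M_\sigma}{c_\sigma}\le (b_\sigma c_\sigma)^{\frac1{k-2}}M_\sigma^{1-\frac1{k-2}}.$$
Summing with Hölder's inequality yields $K=O(M/c_0)$.

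A dominant point is determined by its level and any $k-1$ coordinates, so $d\le LK$. It remains to show $d=O(\Delta K)$.

The $\ell$-th match of an optimal chain has all coordinates at most $\ell+\Delta$. Hence a dominant point $p$ of level $\ell$ has $\ell\le p_i\le\ell+\Delta$ for some $i$. If $c_\sigma>2\Delta$, all counts of $\sigma$ exceed $c_\sigma/2$, since they differ by at most $\Delta$. Choosing $i$, then $k-1$ coordinates including the $i$-th, and then $\ell$, we count $O(\Delta M_\sigma/c_\sigma)$ dominant points with symbol $\sigma$. If $c_\sigma\le2\Delta$, the trivial bound $M_\sigma$ suffices. ∎

Letting $\eta\to0$ proves the necessity in Theorem 3.2.

**Lemma 5.2 (Choice of Shapes).** Assume (R1)–(R3). In each case below there is a shape with $s\le\Sigma$, with $sbc^{k-1}\le M$, and with the listed properties.

| Case | Condition | Properties |
|---|---|---|
| (a) | $\Delta=n$ | $V=d$, $\ e=b\le L$, $\ sb\le m$, $\ sc\le n$, and $s=1$ if $L=m$ |
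| (b) | $\Delta<n$ | $V=d$, $\ b=c$, $\ sc\le L$, $\ e\le\Delta$ |
| (c) | $L=m$ | $V=T$, $\ sb\le m$, $\ sc\le\Delta$, $\ e\le\delta$ |

*Proof.* Raising all entries to a common power in $[0,1]$ reduces the volume continuously and preserves the other conditions. So it suffices to reach at least the stated volume.

By (R2), $1\le c_0\le n$. The definition of $c_0$ gives
$$Q:=M/c_0^{k-1}=\min\{P,Ln/c_0\}\ge L.$$

(a) If $c_0\ge L$, take $(Q/L,L,c_0,L)$, of volume $LM/c_0\ge d$. Otherwise take $(Q/L,L,L,L)$, of volume at least $M$, and shrink it to volume $d$. Then $sbc^{k-1}=d\le M$.

(b) Here $L=m=n=Q$. Take $(n/c_0,c_0,c_0,\min\{\Delta,c_0\})$. Its volume is $d_{\max}$, and $n/c_0\le\Sigma$ by (R2).

(c) Take $c=\min\{\Delta,(M/\mu)^\theta\}$, $b=\min\{\mu,c\}$, $s=\mu/b$ and $e=\min\{\delta,c\}$. Then $sc=\max\{\mu,c\}\le\Delta$. If $s>1$, then $c=(M/\mu)^\theta\ge\mu/\Sigma$ by (R2), so $s\le\Sigma$. If $c\ge\delta$, the volume is $\delta\mu c^{k-2}\ge T$. Otherwise it is $\mu c^{k-1}=M\ge T$. ∎

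## 6 Technical Tools and Constructions

### 6.1 Combining instances

Take instances over disjoint alphabets. Their *concatenation* joins corresponding strings in the same order. Their *crossing* uses the reverse order in $y$.

Under both operations the lengths, $\Sigma$, $M$ and $d$ add up, because levels within a piece are shifted by a constant. The LCS length is the sum under concatenation and the maximum under crossing. For $k=2$, these facts and the next lemma are from [6].

**Lemma 6.1 (Dominant Point Reduction).** Let $\diamond$ be a new symbol. Put $x_t'=y\diamond^{B+1}x_t$ for $t<k$ and $y'=\diamond^{B+1}y$. The new LCS length is $\max\{|y|,B+1+L\}$, and there are at most $(B+2)\sum_\sigma\#_\sigma(y')\prod_{t=2}^{k-1}\#_\sigma(x'_t)$ dominant points.

*Proof.* For the first claim, distinguish whether a common subsequence uses $\diamond$.

For $\ell\le|y|$, the point $(\ell,\dots,\ell,\ell+B+1)$ has level $\ell$. Hence every dominant point of level $\ell$ has $\ell\le p_k\le\ell+B+1$. This also holds trivially for $\ell>|y|$. Such a point is determined by $\ell,p_2,\dots,p_k$. ∎

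We give symbols positive integer weights. The *expansion* of a string replaces a symbol $\sigma$ of weight $w$ by $\sigma^w$. The maximum weight of a common subsequence equals the LCS length of the expansions [1]. Indeed, a maximal run $\sigma^r$ of a common subsequence of the expansions meets at least $\lceil r/w\rceil$ expanded symbols in each string, and no other run meets these.

The *loss* of a subsequence of a string is the deleted weight.

### 6.2 Selectors

A *selector of size $C$* consists of a weighted string $u$, blocks $O_{t,i}$ for $1\le t\le\kappa$ and $0\le i<C$, a cost $\Lambda$, and a set $\mathcal A\subseteq\{0,\dots,C-1\}^\kappa$.

Write $\bar p=(C-1)\mathbf 1-p$. Let $f(p)$ be the least loss of a subsequence of $u$ that embeds into $O_{t,0}\cdots O_{t,p_t}$ for all $t$. We require:

- **(S1)** If $p\in\mathcal A$, then $\bar p\in\mathcal A$ and $f(p)\le\Lambda$.
- **(S2)** If $p\le q$, then $f(p)+f(\bar q)\ge2\Lambda$, with equality only if $p=q$.

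**Lemma 6.2 (Selectors).** For each $\gamma>0$ there is an integer $C_0\ge2$ such that every power $C$ of $C_0$ admits a selector with $|\mathcal A|\ge C^{k-2-\gamma}$. Its cost, its number of symbols, and the weights of $u$ and of each block are $O(C^\gamma)$.

The difficulty is that a single extra deletion might buy enough room to avoid all later deletions. The following strings force a deletion regardless of the room available.

**Lemma 6.3.** Let $v=a_1\cdots a_Q$ consist of $Q\ge2$ distinct symbols, and let $v_j$ be $v$ without $a_j$. For $J\subseteq\{1,\dots,Q\}$, let $v_J$ concatenate the factors $v_j$, $j\in J$, in increasing order. Then $v$ does not embed into $v_J$. If $v_j$ embeds, then $j\in J$ and every embedding meets the factor $v_j$.

*Proof.* By induction, an embedding of $a_1\cdots a_i$ ends in a factor of index greater than $i$. Symmetrically, an embedding of $a_i\cdots a_Q$ starts in a factor of index less than $i$. The first fact excludes $v$. In an embedding of $v_j$, the two facts put $a_{j-1}$ and $a_{j+1}$, whichever exist, in factor $j$. ∎

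*Proof of Lemma 6.2.* **A basic selector.** Let $r\ge3$ be odd, $C=r^H$ and $S=\kappa(r-1)/2$. Note that $S\ge r-1$. Let $\mathcal A$ contain the tuples whose base-$r$ digits sum to $S$ in each of the $H$ digit positions. It is closed under $p\mapsto\bar p$. The middle value $S$ is a most frequent sum of $\kappa$ digits, so $|\mathcal A|\ge(r^{k-2}/k)^H$.

There are *rounds* $(h,\rho)$, ordered by $h=H-1,\dots,0$ and then by $\rho=1,\dots,S$. A *message* of round $(h,\rho)$ is a pair $(i,t)$, where $i\in[0,C)$ is a multiple of $r^h$ and $2\le t\le\kappa$. The message *pushes $t$* if digit $h$ of $i$ is less than $\rho$.

Each round has its own string $v$ of new unit-weight symbols. It has one symbol per message, in lexicographic order, followed by two dummies. Let $u$ concatenate these strings. The block $O_{t,i}$ concatenates one piece for each round with $r^h\mid i$, in the order of the rounds. The piece is $v_J$, where

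- for $t=1$, the set $J$ consists of the messages with first component $i$;
- for $t\ge2$, it consists of the dummies and all messages that do not push $t$.

For $t\ge2$, two copies of a piece together contain $v$, because of the dummies. Put $\Lambda=SH$.

For (S1), take $p\in\mathcal A$ and let $a_1,\dots,a_\kappa$ be its digits in position $h$. In each round $(h,\rho)$ delete one message $(i,t)$, where $i$ is $p_1$ rounded down to a multiple of $r^h$. Exactly $S-a_1=a_2+\dots+a_\kappa$ of these rounds push, so we can push each $t\ge2$ exactly $a_t$ times. In string 1, embed the round in block $i$. In string $t\ge2$, stay in the current block unless pushed, and advance by $r^h$ blocks if pushed. The embedding ends at $p$.

For (S2), Lemma 6.3 applied to string 1 shows that every round loses a symbol. Hence $f\ge\Lambda$ everywhere. Let $\Phi(p)$ be the vector of digit sums of $p$, most significant first. We claim that
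$$f(p)=\Lambda\quad\Longrightarrow\quad \Phi(p)\ge_{\rm lex}(S,\dots,S).$$

Fix embeddings of loss $\Lambda$. By Lemma 6.3, each round deletes exactly one message. We descend through the digits with the following invariant: in each string $t$, the rounds for digits at most $h$ lie between block $r^{h+1}\lfloor p_t/r^{h+1}\rfloor$ and block $p_t$.

Let $a_t$ be digit $h$ of $p_t$. A round for digit $h$ that deletes $(i,t)$ meets block $i$ of string 1, so digit $h$ of $i$ is at most $a_1$. Thus all $S-a_1$ rounds with $\rho>a_1$ push. A round that pushes $t$ occupies at least two blocks of string $t$, with indices divisible by $r^h$. Hence $t$ is pushed at most $a_t$ times, and $\sum_ta_t\ge S$.

If this inequality is strict, the claim follows. Otherwise each $t\ge2$ is pushed exactly $a_t$ times. Moreover, if $a_1>0$, round $\rho=a_1$ does not push, so its message has digit $a_1$. Every string therefore reaches block $r^h\lfloor p_t/r^h\rfloor$. This is the invariant for $h-1$, and the claim follows by induction.

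If $f(p)=f(\bar q)=\Lambda$, the claim gives $\Phi(p)\ge_{\rm lex}(S,\dots,S)\ge_{\rm lex}\Phi(q)$. But $p\le q$ and $p\ne q$ imply $\Phi(p)<_{\rm lex}\Phi(q)$, as the highest position with a differing digit shows. This proves (S2).

**Composition.** Take an outer and an inner selector over disjoint alphabets, with sizes $C_1,C_2$ and costs $\Lambda_1,\Lambda_2$. Multiply the outer weights by $2\Lambda_2+1$ and put $u=u_1u_2$. Block $iC_2+j$ is inner block $j$, preceded by outer block $i$ if $j=0$. Set
$$\mathcal A=C_2\mathcal A_1+\mathcal A_2,\qquad \Lambda=(2\Lambda_2+1)\Lambda_1+\Lambda_2.$$
Property (S1) is immediate.

For (S2), let $p=C_2p'+p''$ and $q=C_2q'+q''$ satisfy $p\le q$, so $p'\le q'$. Take embeddings for $p$ and $\bar q$ of total loss at most $2\Lambda$. Before scaling, their outer parts lose at most $2\Lambda_1$. Suppose these parts end at outer blocks $\tilde p$ and $\overline{\tilde q}$, where an empty part ends at $0$. Then $\tilde p\le p'\le q'\le\tilde q$.

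By the outer (S2), these four tuples coincide and the outer loss is exactly $2\Lambda_1$. Each inner part is therefore confined to one copy of the inner blocks, and $p''\le q''$. The inner (S2) gives $p''=q''$ and total loss exactly $2\Lambda$.

**Parameters.** Sizes, the numbers $|\mathcal A|$ and the numbers $2\Lambda+1$ all multiply under composition. Choose $r$ with $k\le r^\gamma$, and then $H$ with $2SH+1\le r^{\gamma H}$. Put $C_0=r^H$. Starting with the empty selector of size 1, repeatedly add the basic selector on the outside. The weight multipliers form a geometric sequence bounded by $C^\gamma$, and there are $O(\log C)$ symbols. ∎

### 6.3 Hard core

We first encode the formula by the usual AND and OR gadgets (cf. [2, 3]). For a formula $\psi$ with $|\psi|$ leaves, we build strings $g_1,\dots,g_k$ such that $g_i$ depends only on the $i$-th assignment. Their LCS length is at most $|\psi|$, with equality exactly when $\psi$ holds.

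- For a literal, each string is the same new symbol. If the literal is false, the string owning its variable has a private blank instead.
- For $\psi_1\wedge\psi_2$, concatenate the two instances.
- For $\psi_1\vee\psi_2$, append $|\psi_{3-j}|$ copies of a new symbol to all strings for $\psi_j$, and cross the two instances.

For $\varphi$, these *gadgets* have a fixed length $|\varphi|+\lambda\le|\varphi|^2$. The least loss from $g_k$ is $\lambda$ on a satisfying tuple, and at least $w:=\lambda+1$ otherwise. Writing both alternatives at each leaf gives a common supersequence $U$ of all possible $g_k$.

**Lemma 6.4 (Hard Core).** Let $(s,b,c,e)$ be a shape with entries at most $n$, and let $|\varphi|\le n^\gamma$. There is a layout of $k$ strings with *slots*, a budget $B\lesssim e$, and a set $\mathcal T$ of $\gtrsim V$ tuples of slots. For every filling of the slots of string $i$ with assignments to the $i$-th variable set, the following hold.

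1. There are $\lesssim s$ symbols. Each occurs $\lesssim b$ times in $y$ and $\lesssim c$ times in every other string. The length $|y|$ does not depend on the filling.
2. If a tuple in $\mathcal T$ satisfies $\varphi$, then $L\ge|y|-B$.
3. If no tuple of slots satisfies $\varphi$, then $L<|y|-B$.
4. In the latter case there are $\gtrsim V$ dominant points $p$ with $p_k-L[p]\le B$.

*Proof.* We describe weighted strings and expand them at the end. Take the largest selector from Lemma 6.2 with $C\le c/e$, and a primed copy over a new alphabet. Put
$$W=\kappa ew,\qquad B=(2\Lambda+1)W-1,\qquad G=B+1,\qquad R=sb+4e.$$
Multiply the weights of both selectors by $W$.

**The string $y$.** It consists of $u$, then *cells* $0,\dots,R-1$, then the reverse of $u'$. Cell $j$ belongs to *group* $\lfloor j/b\rfloor$. Each group has its own copy of the following symbols:

| Symbols | Weight |
|---|---|
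| gadget symbols | $1$ |
| $\tau_1,\dots,\tau_\kappa$ | $w$ |
| $*$ | $(\kappa-1)w$ |
| a separator | $kw$ |

A cell consists of its *content* followed by the separator. The first and last $2e$ cells are *steering cells*, with content $\tau_1\cdots\tau_\kappa$. The others are *test cells*, with content $*\,g_k$. Each test cell is a slot.

**The string $x_t$, for $t<k$.** It consists of *periods* $i=0,\dots,(C-1)G+R-e-1$. Group $g$ is *active* in period $i$ if $gb-e\le i<(g+1)b+CG$. Period $i$ has the form
$$\text{narrow part},\quad\text{cluster }2i+1,\quad\text{wide part},\quad\text{cluster }2i+2.$$

- For each active group, the narrow part contains $\tau_1\cdots\tau_\kappa$ with $\tau_t$ omitted, followed by one gadget $g_t$. This gadget is a slot.
- For each active group, the wide part contains $\tau_1\cdots\tau_\kappa*U$.
- A cluster lists the separators of the active groups in decreasing order of group.

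*Boundary $i$* is the place after the first $i$ periods. For $0\le i<C$, insert $O_{t,i}$ at boundary $iG$, and insert the reverse of $O'_{t,C-1-i}$ at boundary $iG+R-e$.

There are at most $s+4$ groups, each active in at most $b+e+CG\lesssim c$ periods. The selectors have weight $\lesssim e$ in $y$ and $\lesssim c$ in $x_t$. This proves (1).

Take $p\in\mathcal A$, $a\in\{0,\dots,e-1\}^\kappa$ and a test cell $j$. Put into $\mathcal T$ the tuple formed by cell $j$ and the slots of its group in periods $p_tG+j-a_t$. These tuples are distinct because $e\le G$. Hence $|\mathcal T|=sb\,e^{k-1}|\mathcal A|\gtrsim V$.

**Proof of (2).** Let the satisfying tuple be given by $(p,a,j)$. By (S1), at total loss at most $2\Lambda W$ we embed the two selector strings so that the periods between boundaries $p_tG$ and $p_tG+R-e$ stay free.

Normally a cell uses the wide part and second cluster of one period. If its retained content fits into the narrow part, it can use that part and the first cluster instead. The next cell, kept whole, then finishes the same period. This saves one period.

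Deleting $\tau_t$ from a steering cell allows such a saving in $x_t$. Using alternate steering cells, save $a_t$ periods at the start. At cell $j$, delete $*$ and $\lambda$ gadget symbols, which saves one period in every $x_t$. Keep the first of the final steering cells whole, and use alternate ones after it to save $e-1-a_t$ more.

Each cell $j'$ uses a period between $p_tG+j'-e$ and $p_tG+j'$, where its group is active. Each string saves $e$ periods, as needed. The total loss is at most
$$2\Lambda W+\kappa(e-1)w+(\kappa-1)w+\lambda=B.$$

**Two inequalities.** From now on no tuple of slots is satisfying. Fix a common subsequence and its embeddings. Say that a cell *saves in $x_t$* if its separator is deleted or its retained content embeds into a narrow part of $x_t$. Let $\nu_t$ count such cells. Then
$$\text{loss within cells}\ \ge\ w\sum_t\nu_t,\tag{A}$$
and the inequality is strict if a separator is deleted. Indeed, a separator costs $kw>\kappa w$. Otherwise, a steering cell that saves in $x_t$ loses $\tau_t$. A test cell that saves anywhere loses $*$, and if it saves in all $\kappa$ strings it also loses at least $w$ gadget symbols.

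Let the retained part of $u$ end in block $O_{t,p_t}$, with $p=0$ if it is empty. If this part and the first $j$ cells are embedded no later than boundary $i$, then
$$i\ \ge\ p_tG+j-\nu_t.\tag{B}$$
To see this, give cluster $h$ the potential $\lfloor h/2\rfloor$, and start at $h=2p_tG$. Retained separators occupy distinct clusters, since their groups are nondecreasing. Each raises the potential unless it moves from a cluster $2i'$ to cluster $2i'+1$. In that case the retained content of its cell lies in a narrow part.

**Proof of (3).** Suppose the loss is at most $B$. Let the retained part of the reversed $u'$ begin at boundary $q_tG+R-e$, with $q_t=C-1$ if it is empty. By (B),
$$\nu_t\ge e+(p_t-q_t)G.$$
Since $\nu_t\le B<G$, we get $p\le q$. The selectors lose at least $W(f(p)+f(\bar q))$, so (S2) and $B<(2\Lambda+1)W$ force $p=q$. By (A), the total loss is at least $2\Lambda W+\kappa ew>B$, a contradiction.

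**Proof of (4).** Take any $(p,a,j)$ as in the definition of $\mathcal T$. Follow the embedding from (2) through the first $j$ cells, and cut every string after the last symbol used. The loss is at most $\Lambda W+w\sum_ta_t<(\Lambda+1)W$.

Consider any embedded common subsequence of these prefixes with at most this loss, and let its part of $u$ end at $p'$. By (B), $\nu_t\ge a_t+(p'_t-p_t)G$, so $p'\le p$. By (S1) and (S2), $f(p')\ge\Lambda$, with equality only if $p'=p$. Hence $p'=p$.

Now (A) shows that $\nu_t=a_t$ and that no separator is deleted. The last separator therefore has potential at least $p_tG+j-a_t$ in $x_t$. So it is the last symbol of every prefix.

Removing the last weighted symbol of any prefix thus lowers the optimum. After expansion, a dominant point of the same level below the cut has every coordinate inside the expansion of that last symbol. Distinct triples $(p,a,j)$ therefore give distinct dominant points, each with at most $B$ deletions from its prefix of $y$. ∎

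## 7 Paddings

Fix a setting satisfying (R1)–(R3). Call an instance *small* if

- its values of $L,\Sigma,M,d$ are $\lesssim$ their targets,
- every string exceeds the LCS length by $\lesssim\Delta$, and
- the last string exceeds it by $\lesssim\delta$.

A concatenation of constantly many small instances is small. Removing symbols that miss some string preserves smallness and the values $L,M,d$.

**Lemma 7.1.** In time $\lesssim n$ one can construct a small instance in which every parameter is $\gtrsim$ its target.

*Proof.* We concatenate one small instance per parameter. The lengths $m$ and $n$ then follow from (R1).

*Parameter $L$.* Take $k$ copies of a string of length $L$ made of $\min\{L,\Sigma\}$ equally long runs of distinct symbols. It has $L$ dominant points, and (R2) bounds its matches.

*Parameter $\Delta$.* Take $x_1=1^\Delta$, and let every other string be $1$.

*Parameter $\delta$.* Let $x_i$ be $12\cdots k$ with symbol $i$ repeated $\delta$ times. Every string has $\delta-1$ deletions. There are $k\delta$ matches and $k$ dominant points.

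*Parameter $\Sigma$.* Take $k$ copies of $12\cdots\Sigma$. If $L<m$, so that $\delta=m$, reverse one of them.

*Parameter $M$.* If $\Delta=n$, take $y=1^b$ with $b=\max\{1,M/n^{k-1}\}\le L$, and let the other strings be $1^c$ with $c=(M/b)^\theta\in[b,n]$. If $\Delta<n$, take $k$ copies of a string with $n/c_0$ runs of distinct symbols, each of length $c_0$. As in Lemma 5.2(b), $n/c_0\le\Sigma$ and $nc_0^{k-1}=M$.

*Parameter $d$, if $\Delta=n$.* Take the shape from Lemma 5.2(a). Build the core of shape $(1,b,c,b)$ for an unsatisfiable formula, and append $y$ to each other string. Appending preserves dominant points, so there are $\gtrsim b^2c^{k-2}$ of them. The inequality $d\le LK$ from Lemma 5.1 gives a matching upper bound.

Cross $s$ copies of this instance. If $L=m$, then $s=1$ and the last string has no deletions. Otherwise its length is $\lesssim sb\le m=\delta$. The other bounds are those of Lemma 5.2(a).

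*Parameter $d$, if $\Delta<n$.* Build the core for an unsatisfiable formula with the shape from Lemma 5.2(b). For a new symbol $\diamond$, put
$$z_1=y\,x_{k-1}\cdots x_2\,\diamond^{B+1}x_1.$$
For $2\le i\le k$, obtain $z_i$ from $z_1$ by inserting another $\diamond^{B+1}$ immediately before $x_i$.

Map a point $p$ of the core to the point whose $i$-th coordinate is position $p_i$ of the copy of $x_i$ in $z_i$. Among common subsequences of the resulting prefixes, those using $\diamond$ have maximum length $B+1+L[p]$. The others have length at most $p_k$. Thus all points from Lemma 6.4(4) remain dominant.

The string $z_1$, which we list last, has no deletions, and the others have $B+1\lesssim e$. There are $\lesssim s$ symbols, each occurring $\lesssim c$ times per string. The inequality $d=O(\Delta K)$ from Lemma 5.1 bounds the number of dominant points by $\lesssim esc^{k-1}=V$. So the instance is small. ∎

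As $\gamma$ is arbitrary, this completes the proof of Theorem 3.2. Moreover, concatenating this padding with any small instance gives an instance of $\mathrm{LCS}_k^\eta(\alpha)$, provided $\gamma$ is small and $n$ is large.

## 8 Hardness

*Proof of Theorem 3.3.* Suppose there is an $O(n^{\tau-\varepsilon})$ algorithm. We may assume $\tau-\varepsilon\ge1$. Given lists of size $N$, set $n=N^{1/A}$ for a sufficiently large constant $A=A(k)$. We solve $k$-Formula-Tuple for formulas with at most $n^\gamma$ leaves.

**Large LCS ($L=m$).** Build the core with the shape from Lemma 5.2(c), and apply Lemma 6.1. The result has $\lesssim sbc^{k-1}\le M$ matches and $\lesssim V=T\le d$ dominant points. Its strings have length $\lesssim sc\le\Delta$. The last string has length $\lesssim sb\le L$ and $\lesssim e\le\delta$ deletions. So the instance is small.

**Small LCS ($L<m$).** Here $\delta=m$ and $\Delta=n$. Take the shape from Lemma 5.2(a). Build $s$ cores of shape $(1,b,c,b)$ with independent slots, apply Lemma 6.1 to each, and cross them. The result is small by Lemma 5.2(a). All cores have the same threshold, so the crossing reaches it exactly when one of them does.

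In both cases we have a small instance, a threshold and a set $\mathcal T$ of $\gtrsim T$ tuples of slots. The threshold is reached if a tuple in $\mathcal T$ is satisfying, and only if some tuple of slots is satisfying. After adding the padding, we decide whether it is reached in time $\lesssim n^{\tau-\varepsilon}$. The LCS length of the padding is computed just once, in time $n^{O(k)}$.

**Covering all tuples.** Put $S=n^2$ and number the slots of each string injectively by elements of $\mathbb Z_S$. A random translate of $\mathcal T\subseteq\mathbb Z_S^k$ contains a given point with probability $|\mathcal T|/S^k$. Greedy selection therefore finds, in time $n^{O(k)}$, a cover of $\mathbb Z_S^k$ by $O(S^k\log S/|\mathcal T|)$ translates.

Split each list into chunks of size $S$, repeating entries if necessary. For every $k$-tuple of chunks and every translate $\mathcal T+v$ in the cover, fill slot $i$ of string $t$ with entry $i+v_t$ of chunk $t$. Some call reaches its threshold if and only if the lists contain a satisfying tuple.

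The total time is $N^kn^{-\varepsilon+O(\gamma)}+n^{O(k)}$. For large $A$ and small $\gamma$, this contradicts Hypothesis 2.1. ∎

## 9 New Algorithms

In this section $y$ is a shortest string. Algorithms that need $\delta$ try guesses $1,2,4,\dots$ and stop when they find a common subsequence with at most that many deletions from $y$.

### 9.1 Sparse dynamic programming

A *pattern* is either a match, or a match with one coordinate erased together with a level. It *covers* $q^\ell$ if it equals $q^\ell$, or if it has level $\ell$ and agrees with $q^\ell$ on its coordinates.

**Lemma 9.1.** Suppose a list of $Z$ patterns covers the matches of some optimal chain in their order. Then $L$ can be computed in time $\tilde O(n+Z)$.

*Proof.* We store points, each labelled with the length of a chain ending there. Initially the origin has label 0.

For a full match, find the largest label strictly below it, and store the match with the next label. For a pattern of level $\ell$ with coordinate $t$ erased, consider the points of label $\ell-1$ that are strictly below it in the other coordinates. Take their smallest $t$-th coordinate, advance to the next occurrence of the pattern's symbol in $x_t$, and store the resulting match with label $\ell$, if it exists.

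Dynamic range trees support each step in polylogarithmic time. By induction, after the pattern for $q^\ell$ is processed, some point $q\le q^\ell$ has label $\ell$. ∎

Listing all matches in order of their last coordinate gives time $\tilde O(n+M)$.

Next, for each symbol erase the coordinate in which it is most frequent. This leaves $K$ patterns per level. Processing levels until one is not reached takes time $\tilde O(n+LM/c_0)$ by Lemma 5.1.

Now suppose coordinate $k$ is never erased, and order patterns by this coordinate. Since $q_k^\ell-\delta\le\ell\le q_k^\ell$, each partial match needs only $\delta+1$ levels. For $\sigma$, erase the coordinate $t<k$ in which it is most frequent. As $M_\sigma\le\#_\sigma(y)\,\#_\sigma(x_t)^{k-1}$, the number of partial matches for $\sigma$ is at most
$$\#_\sigma(y)^\theta M_\sigma^{1-\theta}.\tag{C}$$
By Hölder's inequality the time is $\tilde O(n+\delta m^\theta M^{1-\theta})$. If $m\le\Delta$, then $M\le m(2\Delta)^{k-1}$, so this is also $\tilde O(n+\delta m\Delta^{k-2})$. This proves Theorem 3.4(1) for $m\le\Delta$.

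### 9.2 Similar strings

Let $\Delta<m$, so that $\mu=\Delta$. Time $\tilde O(n+\delta\Delta^{k-1})$ is a direct extension of [14, 16, 18], which we recall.

Extend each string by a private filler symbol, and let $F(a)=\max\{\ell:L[a+\ell\mathbf1]\ge\ell\}$. To compute $F(a)$, start from the largest value at a vector obtained by decreasing one positive coordinate of $a$, or from 0 if $a=0$. Then advance along consecutive matches using $k-1$ longest-common-extension queries. The range $0\le a_i\le|x_i|-m+\delta$ suffices and contains $O(\delta\Delta^{k-1})$ vectors.

Our main task is to replace $m$ by $\Delta$ in the bound $\delta m^\theta M^{1-\theta}$.

**Lemma 9.2.** $L$ can be computed in time $\tilde O(n+\delta\Delta^\theta M^{1-\theta})$.

*Proof.* Add a new common first symbol and a new common last symbol. Compute an LCS of $y$ with each other string, in time $\tilde O(n+\delta\Delta)$ [16, 18]. The positions of $y$ used by all these alignments give a common subsequence $z$ with at most $\kappa\delta$ deletions from $y$.

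A position used by $z$ has an *index* in $\{1,\dots,|z|\}$. The other positions are *free*, and there are $E=O(\Delta)$ of them in total. A match is *pure* if it has no free position. Its *spread* is then its largest index minus its smallest. Put $a_\sigma=\#_\sigma(z)$. We list patterns covering an optimal chain, never erasing coordinate $k$.

**Matches that are not pure.** Let $\sigma$ have $g_\sigma$ free positions. If $g_\sigma>a_\sigma$, use (C), noting that $\#_\sigma(y)\le2g_\sigma$. Otherwise list all partial matches that contain a free position. This suffices because $k\ge3$ leaves a coordinate to erase. There are $O(g_\sigma a_\sigma^{k-2})$ of them, and $g_\sigma a_\sigma^{k-1}\le M_\sigma$.

In both cases the count is $O(g_\sigma^\theta M_\sigma^{1-\theta})$. These counts sum to $O(\Delta^\theta M^{1-\theta})$.

**Pure matches.** List the $O(n)$ matches of spread less than 8 in full.

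For each power of two $w\le n$, cut $z$ into blocks of length $w$. Let $h_w(j)$ count the occurrences of $z[j]$ in the block of $j$. Give $j$ the weight $\omega_w(j)=h_w(j)/\hat a_{z[j]}$, where $\hat a$ is $a$ rounded up to a power of two. For an interval $I$, let $\mathrm{free}(I)$ count the free positions whose nearest preceding indexed position has its index in $I$.

Let $\mathcal U_w$ be the union of all intervals $I$ of whole blocks with $\omega_w(I)\le2\,\mathrm{free}(I)$. Prefix sums compute it in linear time. A minimal family of these intervals covering $\mathcal U_w$ covers each block at most twice, so
$$\omega_w(\mathcal U_w)\le4E.$$

*Claim. A pure match $q$ of an optimal chain with spread at least $8w$ has all its indices in $\mathcal U_w$.*

Let $q^-$ and $q^+$ be the nearest pure matches of spread less than $w$ before and after $q$ in the chain. They exist because of the added end symbols. Let $I$ be the smallest interval of whole blocks containing all their indices, and put $t=\mathrm{free}(I)$.

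The part of the chain between $q^-$ and $q^+$ could be replaced by matches of spread zero. By optimality it thus has at least $|I|-4w$ matches. At most $t$ of them are not pure. The pure ones form a common subsequence $\Pi$ of $k$ copies of $z[I]$. This subsequence omits $r\le t+4w$ symbols of each copy, and all its matches have spread at least $w$.

The $i$-th match of $\Pi$ uses only positions $i,\dots,i+r$ of $z[I]$. Since $q\in\Pi$, we get $8w\le r$, and therefore $r\le2t$.

Similarly, suppose $\Pi$ omits $r_\sigma$ occurrences of $\sigma$ from each copy. Its $i$-th $\sigma$-match uses only the occurrences of ranks $i,\dots,i+r_\sigma$. If one block contained $r_\sigma+1$ occurrences, it would contain an entire match of $\Pi$, which would have spread less than $w$. Hence $h_w(j)\le r_{z[j]}$ on $I$, and
$$\omega_w(I)\le\sum_\sigma r_\sigma=r\le2t.$$
This proves the claim.

For spreads in $[8w,16w)$, erase coordinate 1. List all $(k-1)$-tuples of indices in $\mathcal U_w$ that carry one symbol and lie within 17 consecutive blocks. Their number is $O(\sum_{j\in\mathcal U_w}h_w(j)^{k-2})$, and sorted occurrence lists enumerate them efficiently. Since $h_w(j)\le a_{z[j]}$, Hölder's inequality gives
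$$\sum_{j\in\mathcal U_w}h_w(j)^{k-2}\le\sum_{j\in\mathcal U_w}\Big(\frac{h_w(j)}{a_{z[j]}}\Big)^{\theta}a_{z[j]}^{k-2}\le(8E)^\theta\Big(\sum_\sigma a_\sigma^k\Big)^{1-\theta}=O(\Delta^\theta M^{1-\theta}).$$
Sum over $w$, attach $\delta+1$ levels to each partial match, and apply Lemma 9.1. ∎

Finally, if $\Delta<L$, then $P=\Theta(L)=\Theta(n)$ and $c_0=O((M/n)^\theta)$. So the term $\Delta M/c_0$ of $d_{\max}$ is $\Omega(\delta\Delta^\theta M^{1-\theta})$. Interleaving all the algorithms proves Theorem 3.4(1).

### 9.3 Dominant points of three strings

*Proof of Theorem 3.4(2).* We scan $y$. Before step $j$ we represent the table $F(q)=L[q_1,q_2,j-1]$ by the corners of its staircases $\{q:F(q)\ge\ell\}$, kept in balanced search trees.

For each symbol $\sigma$ we also maintain the array
$$A_\sigma(q)=1+F(q-\mathbf1)-F(q),$$
indexed by the pairs $q$ with $x_1[q_1]=x_2[q_2]=\sigma$. Initially all entries are 1. The arrays are implicit and support rectangle additions and rectangle sums in polylogarithmic time. For this, store the signed corners of added rectangles in range trees, using that a corner contributes a bilinear function to each prefix sum.

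Let $\sigma=y[j]$, and let $F'$ be the table after step $j$. On pairs with symbol $\sigma$, the LCS recurrence gives $A_\sigma=F'-F\in\{0,1\}$. We keep this identity while raising $F$ to $F'$.

As long as $A_\sigma\ne0$, find its lexicographically first nonzero entry $q$ by binary search, and find $\ell=F(q)+1$ by binary search over the staircases. The point $(q,j)$ is dominant. Indeed, a dominant point of level $\ell$ below it must have third coordinate $j$, and so gives a nonzero entry $q'\le q$.

Insert $q$ into staircase $\ell$. If this removes $r$ corners, then $F$ increases by one on at most $r+1$ disjoint rectangles. Subtract these from $A_\sigma$. When $A_\sigma=0$, all dominant points of this step have been accounted for, so $F=F'$.

To restore the arrays, first undo this step's changes to $A_\sigma$. A rectangle $R$ added to $F$ changes the expression defining the arrays by $\mathbf1_R(q-\mathbf1)-\mathbf1_R(q)$. This vanishes outside two rows and two columns, and each row or column belongs to a single symbol. Thus only four arrays can change, each by two rectangle updates.

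Each dominant point is inserted and removed at most once. There are therefore $O(d)$ rectangles in total. ∎

## 10 A Limit for Six or More Strings

*Proof of Theorem 3.6.* Set $\alpha_M=k$ and all other exponents to 1. This satisfies (R1)–(R3), and $T=n$.

We may assume that the graph is tripartite with parts $U,V,W$ and has no isolated vertices. First test $O(N\log N)$ random pairs of a $UV$-edge and a vertex of $W$. If there are more than $N$ triangles, this finds one with high probability. So assume there are at most $N$.

Use two symbols $e,e'$ for each $UV$-edge and one symbol for each $w\in W$. For $u\in U=\{1,\dots,h\}$, let the block $B_u$ list the symbols $e$ of the edges at $u$, then the neighbours of $u$ in $W$, then the symbols $e'$ of the edges at $u$. Take new symbols $a_1,\dots,a_{h-1}$ for $U$, and likewise symbols $b_v$ for $V$. With $\mathbf b$ listing all $b_v$, put
$$x_1=\mathbf b\,B_1a_1B_2\cdots a_{h-1}B_h,\qquad x_2=\mathbf b\,B_ha_{h-1}\cdots B_2a_1B_1.$$
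Define $x_3,x_4$ in the same way with the roles of $U$ and $V$ exchanged.

Let $Z_1$ list all symbols $e,a_u,b_v$, let $Z_2$ list $W$, and let $Z_3$ list all $e'$. Put $x_5=Z_1Z_2Z_3$. Obtain $x_6=\dots=x_k$ by reversing each of these three lists in place.

A common subsequence uses at most one symbol of each $Z_i$. No $e'$ follows an $a_u$ in both $x_1$ and $x_2$, and the same holds for $b_v$ in $x_3,x_4$. A common subsequence of length three therefore starts with an edge $e=uv$. It lies inside $B_u$ in $x_1,x_2$ and inside the block of $v$ in $x_3,x_4$. Hence $L=3$ exactly when the graph has a triangle.

Each symbol outside $W$ occurs once per string and gives one dominant point. A symbol $w\in W$ gives at most one dominant point of level 1. Its dominant points of level 2 are ends of greedy embeddings of words $a_uw$, $b_vw$ or $ew$. The end for $a_uw$ depends only on which neighbours of $w$ in $U$ are at most $u$. So the first two types give $O(\deg w)$ points.

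If $e=uv$ and $w$ is not adjacent to $u$, the end for $ew$ lies after $a_u$ in every string. If dominant, it is therefore also the end for $a_uw$. The same argument applies to $v$. The remaining words $ew$ correspond to triangles, so $d=O(N)$.

Finally, concatenate this instance with three paddings: $k$ copies of $12\cdots N$, $k$ copies of $1^N$, and the padding for $\delta=N$ from Lemma 7.1. Their LCS lengths are known. The result has $M=\Theta(N^k)$ and all other parameters $\Theta(N)$, so one call decides whether there is a triangle. ∎

Whether $n+T$ is the optimal time in every setting for $k=4$ and $k=5$ remains open.

## References

1. A. Abboud, A. Backurs, V. Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. FOCS 2015.
2. A. Abboud, K. Bringmann. Tighter connections between Formula-SAT and shaving logs. ICALP 2018.
3. A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends. STOC 2016.
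4. N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. Algorithmica, 1997.
5. A. Apostolico. Improving the worst-case performance of the Hunt–Szymanski strategy for the longest common subsequence of two strings. Inf. Process. Lett., 1986.
6. K. Bringmann, M. Künnemann. Multivariate fine-grained complexity of longest common subsequence. SODA 2018; arXiv:1803.00938.
7. A. Cassis, T. Kociumaka, P. Wellnitz. Optimal algorithms for bounded weighted edit distance. FOCS 2023.
8. L. Duraj, M. Künnemann, A. Polak. Tight conditional lower bounds for longest common increasing subsequence. IPEC 2017.
9. Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Hexagon:2610.00577, 2026.
10. K. Hakata, H. Imai. The longest common subsequence problem for small alphabet size between many strings. ISAAC 1992.
11. D. S. Hirschberg. Algorithms for the longest common subsequence problem. J. ACM, 1977.
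12. W. J. Hsu, M. W. Du. Computing a longest common subsequence for a set of strings. BIT, 1984.
13. R. W. Irving, C. B. Fraser. Two algorithms for the longest common subsequence of three (or more) strings. CPM 1992.
14. G. M. Landau, U. Vishkin. Fast string matching with $k$ differences. J. Comput. Syst. Sci., 1988.
15. N. Mazor, R. Pass. An elementary refutation of ETH. ECCC TR26-347, 2026.
16. E. W. Myers. An $O(ND)$ difference algorithm and its variations. Algorithmica, 1986.
17. OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
18. S. Wu, U. Manber, G. Myers, W. Miller. An $O(NP)$ sequence comparison algorithm. Inf. Process. Lett., 1990.
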